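\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Build}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Blocks and parameters for nonlinear covers]{Blocks and Langlands Parameters for Nonlinear Covers of Prime Power Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonlinear cover of a reductive $p$-adic group, of degree a power of a prime $\ell \neq p$, has the same blocks as the group itself, over $\Zl$ and over $\overline{\ZZ}[1/p]$. As a consequence, we attach to every genuine irreducible representation, of any depth, a Langlands parameter on the prime-to-$\ell$ inertia group, and to every integral one an entire semisimple parameter modulo $\ell$. This applies to all double covers in odd residue characteristic.
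\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Langlands parameters organize the representations of a reductive $p$-adic group $G$. Fargues and Scholze \cite{FS} attach a semisimple parameter to every irreducible representation, and the restriction of this parameter to inertia cuts the category of representations into unions of blocks. For a Brylinski-Deligne cover $\tilde G$, Weissman \cite{Wei} has constructed an L-group and conjectured a similar parameterization of the genuine representations.

Parameters have been constructed in several cases. These include covers of tori and unramified representations \cite{Wei}, the classical metaplectic group (Gan-Savin \cite{GS}), and certain covers of $GL_r$ (through Flicker-Kazhdan \cite{FK}). Most recently, Le and Zhao \cite{LZ} constructed depth zero supercuspidal L-packets for tame covers. A geometric construction for covers has been announced by Feng, Gaisin, Imai, Koshikawa and Zhao, but we have not seen it in print. For a general cover of a $p$-adic group in positive depth, we know of no construction even of the restriction of the parameter to wild inertia, and of no description of the blocks.

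Howard and Weissman \cite{HW} carried the depth zero theory of Moy-Prasad over to tame covers. Their starting point is that a cover splits uniquely over any compact subgroup whose pro-order is prime to the degree. They end with a bijection between the depth zero supercuspidal representations of $Mp_{2n}$ and those of $Sp_{2n}$.

In this work, we use the same unique splitting to compare $\tilde G$ with $G$ in all depths, when the degree is a power of a prime $\ell \neq p$. We make no other assumption on $p$, $\ell$ or $G$. We prove that the block idempotents of $G$ are supported on the compact elements of pro-order prime to $\ell$, and that their canonical lifts are exactly the block idempotents of $\tilde G$ (Theorem \ref{blocks}). This reduces the problem of blocks for such covers completely to the linear case. It also yields Langlands parameters in the metaplectic dual group: in characteristic zero on the prime-to-$\ell$ inertia group, and modulo $\ell$ on the whole Weil group (Theorem \ref{params}).

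The splitting makes the genuine Hecke algebras into deformations of the Hecke algebras of $G$ modulo $\ell$. For a finite group, Hensel's lemma would finish the comparison of blocks. Here it only produces functions which tend to zero $\ell$-adically, and the difficulty is to show that they have compact support. We do this by proving that the reducibility points of $\tilde G$ are $\ell$-adic units.

Our results fall short of the full local Langlands conjecture for covers. In characteristic zero we do not determine the parameter on Frobenius or on the $\ell$-part of tame inertia. Nor do we treat degrees with two prime factors, or degrees divisible by $p$.

\subsection{Acknowledgements}

The two deep inputs are \cite{FS} and the finiteness theorem of Dat, Helm, Kurinczuk and Moss \cite{DHKM}, both used only for linear groups. Proposition \ref{trace} is a version of a formula of Opdam \cite{Opd} and Bezrukavnikov-Kazhdan \cite{BK}. The study of $\ell$-adic sizes of exponents is due to Dat \cite{Dat1}, and integral $j$-functions for linear groups are studied by Moss-Trias \cite{MT}. Proposition \ref{support} is the analogue of Osima's theorem for finite groups, and its proof uses the rotation argument of Zalesskii \cite{Zal}. Its first assertion is known for linear groups \cite{Dat2}.

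\section{Structure Theory}

We keep the following notation throughout:
\begin{itemize}
\item
$p$ and $\ell$ are distinct primes. $F$ is a finite extension of $\mathbb{Q}_p$ with residue field of order $q$. We fix $\sqrt q \in \Zl$.
\item
$E$ is a finite extension of $\mathbb{Q}_\ell$ containing $\sqrt q$, enlarged when necessary. It has valuation ring $\OO$, uniformizer $\lambda$ and residue field $k$.
\item
$G$ is the group of $F$-points of a connected reductive group, $\Build(G)$ is its enlarged building, and $G_{x,r}$ ($r>0$) are the Moy-Prasad subgroups.
\item
$\tilde G$ is a topological central extension of $G$ by a finite abelian $\ell$-group $\mu$, and $\epsilon \colon \mu \rightarrow \OO^\times$ is a character. The preimage of $H \subset G$ is $\tilde H$.
\item
An element is \emph{compact} if it lies in a compact subgroup. $G_\reg$ and $\tilde G_\reg$ are the sets of elements lying in a compact subgroup of pro-order prime to $\ell$.
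\end{itemize}

Our conventions for representations are as follows:
\begin{itemize}
\item
Representations are smooth, and $p$ is invertible in all coefficient rings. An \emph{irrep} is an irreducible representation.
\item
$i_P$ and $r_P$ are the normalized parabolic functors. A representation is \emph{cuspidal} if its proper Jacquet modules vanish.
\item
An irrep over $\Ql$ is \emph{integral} if it has an admissible stable $\OO$-lattice, for some $E$. A cuspidal irrep whose central character has finite order is integral.
\item
Elements of the center of $\Rep(\tilde G, R)$ are viewed as $R$-valued invariant distributions $z$, such that $z \ast e_K$ has compact support for all open pro-$p$ subgroups $K$. A \emph{block} is a primitive central idempotent.
\end{itemize}

\subsection{Splittings}

As in Section 2.4 of \cite{HW}, the cover splits uniquely over every compact subgroup of pro-order prime to $\ell$, and hence over unipotent radicals. We regard these groups as subgroups of $\tilde G$.

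\begin{prop}
\label{split}
The projection $\tilde G_\reg \rightarrow G_\reg$ is a homeomorphism. If $K$ is an open pro-$p$ subgroup, and $I$ is the ideal of $\HH(\tilde G, K; \OO)$ generated by $\lambda$ and by $z-1$ for $z \in \mu$, then
$$\HH(\tilde G, K; \OO)/I = \HH(G,K;k).$$
\end{prop}
\proof
The first map is bijective by unique splitting, and it is the restriction of a local homeomorphism to an open set. Next, suppose $h \tilde g = z \tilde g h'$ with $h,h' \in K$ and $z \in \mu$. Then $h$ and $\tilde g h' \tilde g^{-1}$ both lie in $\tilde G_\reg$ and have the same image, so $z = 1$. Thus $K \tilde g K$ maps bijectively onto $KgK$, and $\mu$ permutes the double cosets freely. This gives the second assertion.
\qed

\subsection{Contracting elements}

For $g \in G$, let $P_g$ be the set of $h \in G$ such that $\{ g^n h g^{-n} \}_{n \geq 0}$ is bounded. When $P = MU$ and $\bar P = M \bar U$ are opposite parabolic subgroups, and $K = G_{x,r}$ with $x \in \Build(M)$, we write $K = K_{\bar U} K_M K_U$. An element $m \in M$ is \emph{positive} if $m K_U m^{-1} \subset K_U$ and $m^{-1} K_{\bar U} m \subset K_{\bar U}$. We recall the following from Deligne \cite{Del} and Casselman \cite{Cas}.

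\begin{prop}
\label{deligne}
The group $P_g$ is parabolic, and its conjugacy class is a locally constant function of $g$. The element $g$ is compact modulo the center of the Levi subgroup $M = P_g \cap P_{g^{-1}}$. Choose $x \in \Build(M)$ whose image in the reduced building of $M$ is fixed by $g$, and let $K = G_{x,r}$. Then $g$ is positive and normalizes $K_M$, and every element of $KgK$ is $K$-conjugate to an element of $gK_M$.
\end{prop}

By the proof of Proposition \ref{split}, the last assertion also holds in $\tilde G$.

\subsection{Hecke algebras}
\label{hecke}

Fix $P$, $\bar P$ and $K = G_{x,r}$ as above, and give $K$, $K_M$, $K_U$, $K_{\bar U}$ volume one. Put $A = \HH(\tilde G, K)$ and $B = \HH(\tilde M, K_M)$. Evaluation at $1$ defines traces $\tau$ on $A$ and $\tau_M$ on $B$. On the subalgebra of $B$ supported on positive elements, there is a homomorphism
$$t(e_{K_M} m e_{K_M}) = \delta_P(m)^{-1/2} e_K m e_K.$$
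Fix $a$ in the center of $\tilde M$ with $P_a = P$, and put $T = t(a)$. For any representation $V$, Jacquet's construction identifies $(r_P V)^{K_M}$ with the localization $V^K[T^{-1}]$.

For a representation $W$ of $\tilde M$ and $w \in W^{K_M}$, let $f_w \in (i_{\bar P} W)^K$ be supported on $\tilde{\bar P} K$, with $f_w(1) = w$. One has $t(b) f_w = f_{bw}$. Now take $W = C_c^\infty(\tilde M / K_M)$ and $w = e_{K_M}$, and put $\II = i_{\bar P} W$. The map
\begin{equation}
\label{horo}
C_c^\infty(\tilde G / K) \rightarrow \II, \qquad h \mapsto h f_w
\end{equation}
is integration along $\bar U$. So it identifies $\II$ with the localization of $C_c^\infty(\tilde G/K)$ for right multiplication by $T$.

\begin{defn}
We call $T$ \emph{stable} if there is an idempotent $e_T \in A$, commuting with $T$, such that $Te_T$ is invertible in $e_T A e_T$ and $T(1-e_T)$ is nilpotent.
\end{defn}

Suppose that $T$ is stable. Then $\theta(b) = t(ba^N)(Te_T)^{-N}$, for $N \gg 0$, defines a homomorphism $\theta \colon B \rightarrow e_T A e_T$. Moreover \eqref{horo} restricts to an isomorphism
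\begin{equation}
\label{proj}
C_c^\infty(\tilde G/K) e_T \cong \II,
\end{equation}
under which right multiplication by $\theta(b)$ corresponds to the right action of $b$.

We use two finiteness theorems. The first is Bernstein's \cite{BD}, \cite{Ber}; for finite central extensions, see also \cite{KS} and \cite{FP}.

\begin{thm}
\label{bern}
Over an algebraically closed field of characteristic zero, $\Rep(\tilde G)$ has a Bernstein decomposition, with finitely many components at each level $K$. Each component is represented by a cuspidal pair $(M,\sigma)$, where $\sigma$ is defined over a number field and has central character of finite order. The representation $i_P(\sigma \chi)$ is irreducible for generic unramified $\chi$. The algebra $A$ is finite over its center, and $T$ is stable.
\end{thm}

The second concerns only the linear group, and follows from Corollary 1.5 of \cite{DHKM}.

\begin{thm}
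\label{dhkm}
If $\tilde G = G$ and the coefficient ring is $\ZZ[1/p, \sqrt q]$, then $\II$ is finitely generated and projective, and $T$ is stable.
\end{thm}
\proof
The cited corollary states that parabolic induction preserves projectivity and finite generation. Since $T$ is invertible on $\II$, it follows that \eqref{horo} is surjective. Its kernel is then a direct summand, hence finitely generated, hence killed by some $T^N$. Thus $C_c^\infty(G/K)$ is the direct sum of the kernel and the image of $T^N$.
\qed

\section{Integral Representations}

From here until Section \ref{cuspsupp}, the parabolic subgroup $P$ is maximal. Write $\delta_P = q^{-d}$, with $d \colon M \rightarrow \ZZ$, and put $n = d(a) > 0$. Let $\Gamma$ be a discrete, torsion-free, cocompact subgroup of the center of $\tilde G$. We consider representations trivial on $\Gamma$, and we form all Hecke algebras and traces on $\tilde G/\Gamma$ and $\tilde M / \Gamma$. Section \ref{hecke} passes to these quotients. In characteristic $\ell$ we work on $G$, with the images of $\Gamma$ and $a$.

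\subsection{Intertwining operators}

Let $\sigma$ be a cuspidal representation of $\tilde M/\Gamma$ over a ring $R$, on which the center of $\tilde M$ acts by a character. Put $W = \sigma \otimes R[X^{\pm 1}]$, where $m$ acts by $\sigma(m) X^{d(m)}$. Then $a$ acts on $W$ by $\omega X^n$, with $\omega \in R^\times$.

By the geometric lemma, $r_P i_{\bar P} W$ contains $W$, in such a way that $w \in W^{K_M}$ is the class of $f_w$. The quotient is either zero or a Weyl conjugate of $W$. In the first case put $D = 1$. In the second, $a$ acts on the quotient by $\omega' X^{-n}$ with $\omega' \in R^\times$, and we put
$$D = \omega X^n - \omega' X^{-n}.$$
After inverting $D$, there is a retraction of $r_P i_{\bar P} W$ onto $W$; in the second case it is $D^{-1}(a - \omega' X^{-n})$. Frobenius reciprocity turns it into an operator
$$J \colon i_{\bar P} W[D^{-1}] \rightarrow i_P W[D^{-1}], \qquad (J f_w)(1) = w.$$
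The operator $DJ$ is defined over $R[X^{\pm 1}]$. It is functorial in $\sigma$ and compatible with change of ring. Exchanging $P$ and $\bar P$, and using $a^{-1}$, gives $\bar J$ and $\bar D$.

If $R$ is a field and $\sigma$ is absolutely irreducible, then the geometric lemma and Schur's lemma show that $J \bar J$ is a scalar $j_\sigma \in R(X)$. We write $\ord$ for the order of vanishing at $X = 0$.

\subsection{A trace identity}

Suppose that $R$ is an algebraically closed field, that $\sigma$ is irreducible, and that $\sigma^{K_M} \neq 0$. Choose $K_M$-fixed vectors $v \in \sigma$ and $\check v \in \sigma^\vee$ with $\langle \check v, v \rangle = 1$. Let $c_i \in B$ be the function $m \mapsto \langle \check v, \sigma(m)^{-1} v \rangle$ on $d^{-1}(i)$, extended by zero. It has compact support because $\sigma$ is cuspidal.

\begin{prop}
\label{trace}
If $T$ is stable, then the series $\Phi = \sum_{i \in \ZZ} \tau(\theta(c_i)) X^{-i}$ lies in $R(\!(X)\!)$, and $j_\sigma \Phi = 1$.
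\end{prop}
\proof
Write $w_0$ for the constant coefficient of $w \in W$, and define an $\tilde M$-equivariant map $c \colon W \rightarrow C_c^\infty(\tilde M / \Gamma K_M)$ by $c(w)(m) = \langle \check v, (m^{-1} w)_0 \rangle$. Then $c(X^i v) = c_i$. Inducing $c$ and using \eqref{proj}, we obtain an $A$-linear map
$$\beta \colon (i_{\bar P} W)^K \rightarrow A e_T.$$
It satisfies $\beta(f_w) = \theta(c(w))$ and $\beta(\omega X^n f) = \beta(f) T$.

For $h \in A$ we have $\tau(h T^N) = 0$ when $N \gg 0$, since the support of $T^N$ leaves every compact set. Hence
$$\Lambda(f) = \sum_{i \in \ZZ} \tau(\beta(X^i f)) X^{-i}$$
lies in $R(\!(X)\!)$. The map $\Lambda$ is $R[X^{\pm 1}]$-linear, and $\Lambda(f_v) = \Phi$. Since $\tau$ is a trace, $\Lambda(Tf) = \omega X^n \Lambda(f)$. Therefore $\Lambda$ factors through the Jacquet module, and then through the retraction. In other words, after extending scalars to $R(X)$,
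\begin{equation}
\label{factor}
\Lambda(f) = \Lambda(f_{(Jf)(1)}).
\end{equation}

Let $S = \delta_P(a)^{-1/2} e_K a^{-1} e_K$ be the analogue of $T$ for $\bar P$. For $h \in A$ and $N \gg 0$, we have
$$\tau(S^N h T^N) = \delta_P(a)^{-N} \int_{K_{\bar U}} h(a^N \bar u a^{-N}) \, d\bar u = \int_{\bar U} h(\bar u) \, d \bar u.$$
For $h = \beta(f)$, the right side is $\tau_M(c(f(1))) = \langle \check v, f(1)_0 \rangle$, by the description of \eqref{horo}.

Now let $f'_v \in (i_P W)^K$ be the analogue of $f_v$, and take $f = \bar D \bar J f_v'$. Then $f(1) = \bar D v$, and $S f = (\omega X^n)^{-1} f$. Hence $S^N \beta(X^i f) T^N = \beta(X^i f)$ for all $N$ and $i$. The previous paragraph gives $\tau(\beta(X^i f)) = \langle \check v, (X^i \bar D v)_0 \rangle$, that is, $\Lambda(f) = \bar D$. On the other hand $(Jf)(1) = \bar D j_\sigma v$, so \eqref{factor} gives $\Lambda(f) = \bar D j_\sigma \Phi$.
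\qed

We apply this identity twice, and obtain opposite inequalities.

\begin{prop}
\label{zero}
If $R = \Ql$, then $j_\sigma \neq 0$ and $\ord(j_\sigma) \geq 0$.
\end{prop}
\proof
By Theorem \ref{bern}, $T$ is stable. Identify $\Ql$ with $\mathbb C$. The restriction of $\sigma$ to $\ker(d)$ is a finite sum of unitarizable irreps, with compactly supported matrix coefficients modulo $\Gamma$. Choose $v$ of norm one in one summand, and let $\check v = (\cdot, v)$. By Schur orthogonality, $c_0$ is a nonzero multiple of an idempotent. So is $\theta(c_0)$, which does not kill $f_v$. Since $\tau$ is a faithful positive trace, it is positive on nonzero idempotents. Thus $\tau(\theta(c_0)) \neq 0$, and $\ord(\Phi) \leq 0$.
\qed

\begin{prop}
\label{modl}
If $R = \Fl$ and $\sigma$ is a cuspidal irrep of the linear group $M/\Gamma$, then $j_\sigma \neq 0$ and $\ord(j_\sigma) \leq 0$.
\end{prop}
\proof
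By Theorem \ref{dhkm}, $T$ is stable. So it suffices to prove that $\tau(\theta(c_i)) = 0$ for $i > 0$.

Work first over $\ZZ[1/p, \sqrt q]$. Each $b \in B$ defines an endomorphism of the finitely generated projective module $\II$. Let $\Delta(b)$ be the value at $1$ of its Hattori-Stallings trace, for a fixed Haar measure on $G/\Gamma$. This is independent of the level, so $\Delta$ is an invariant distribution on $M/\Gamma$. By \eqref{proj}, $\Delta(b)$ equals $\tau(\theta(b))$ up to a power of $p$, for every admissible choice of $x$ and $r$.

Suppose that $m \in M$ is compact modulo the center of $M$, and $d(m) > 0$. Then $P_m = P$. Choose $x$ as in Proposition \ref{deligne}, and for any $r$ put $b = m e_{K_M}$. Then $\theta(b) = t(b) e_T$. The element $t(b)(1-e_T)$ is nilpotent, because $m^N a^{-1}$ is positive for large $N$. In a complex algebra with a faithful positive trace, as here, nilpotent elements have trace zero. Hence $\tau(\theta(b)) = \tau(t(b))$, which is zero since $KmK$ does not meet $\Gamma$. The same applies to every smaller coset inside $mK_M$. Thus $\Delta$ vanishes near $m$, and so does its reduction modulo $\ell$.

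It remains to consider the elements which are not compact modulo the center of $M$. By Proposition \ref{deligne} for $M$, they form a finite union of open and closed invariant sets $Y_Q$, indexed by the classes of proper parabolic subgroups $Q = LN$ of $M$. Explicitly,
$$Y_Q = M \times_Q L^+ N,$$
where $L^+$ is the set of $l \in L$ whose associated parabolic subgroup in $M$ is $Q$. For $l \in L^+$, conjugation by $N$ is simply transitive on $lN$. By Frobenius reciprocity, the value of an invariant distribution on a function $c$ supported in $Y_Q$ depends only on the integrals
$$\int_N c(g l u g^{-1}) \, du \qquad (g \in M,\ l \in L^+).$$
These vanish for the restriction of $c_i$, since $\sigma$ is cuspidal. Hence $\Delta(c_i) = 0$ for $i>0$.
\qed

\begin{cor}
\label{rankone}
Let $\sigma$ be a cuspidal irrep of $\tilde M$ over $\Ql$, whose central character has finite order. Let $\Omega$ be an algebraically closed valued extension of $\Ql$. Let $\chi \colon M \rightarrow \Omega^\times$ be an unramified character, such that $|\chi|$ is not the restriction of an unramified character of $G$. Then $i_P(\sigma \chi) \cong i_{\bar P}(\sigma \chi)$.
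\end{cor}
\proof
Choose $\Gamma$ in the kernel of $\sigma$. After twisting by a character of $G$, we may assume that $\chi = X_0^d$ with $|X_0| \neq 1$. Choose a stable $\OO$-lattice in $\sigma$. Its reduction is trivial on $\mu$, so it is a cuspidal representation of $M$. Let $\bar \sigma$ be an irreducible subquotient over $\Fl$, and choose $K$ with $\bar \sigma^{K_M} \neq 0$.

The Laurent polynomial $\Psi = D \bar D j_\sigma$ has coefficients in $\OO$. By functoriality, its reduction is $\bar \Psi = D \bar D j_{\bar \sigma}$. The extreme coefficients of $D \bar D$ are units, so Propositions \ref{zero} and \ref{modl} give
$$\ord(D \bar D) \leq \ord(\Psi) \leq \ord(\bar \Psi) \leq \ord(D \bar D).$$
Thus the lowest coefficient of $\Psi$ is a unit. Since $j_\sigma \neq 0$, we also have $\bar J J = j_\sigma$. Exchanging $P$ and $\bar P$ then shows that the highest coefficient is a unit. Therefore all roots of $\Psi$, $D$ and $\bar D$ have absolute value one. So $J$ specializes to an isomorphism at $X_0$.
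\qed

\subsection{Cuspidal support}
\label{cuspsupp}

We now drop $\Gamma$. Let $x$ be a special vertex, $K = G_{x,r}$, and $A = \HH(\tilde G, K; \OO)$. Levi subgroups are chosen so that their buildings contain $x$.

\begin{thm}
\label{integral}
Let $\pi$ be an irrep of $\tilde G$ over $\Omega$, with $\pi^K \neq 0$. Suppose that all eigenvalues of elements of $A$ on $\pi^K$ have absolute value at most one. Then the cuspidal support of $\pi$ is of the form $(M, \sigma \chi)$, where $\sigma$ is as in Theorem \ref{bern} and $|\chi| = 1$. In particular, an irrep over $\Ql$ is integral if and only if its cuspidal support is integral.
\end{thm}
\proof
Embed $\pi$ in some $i_P(\sigma \chi)$. Let $\mathfrak a$ be the real span of the cocharacters of the split center of $M$, with the inner product induced by a Weyl-invariant one. View $\nu = -\log |\chi|$ and the roots as elements of $\mathfrak a$.

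Suppose that $(\nu, \alpha) > 0$ for a simple root $\alpha$ of $P$. Apply Corollary \ref{rankone} in the Levi subgroup generated by $M$ and $\pm \alpha$, and induce in stages. This replaces $P$ by the adjacent parabolic subgroup, which has fewer roots pairing positively with $\nu$. So we may assume that $-\nu$ lies in the closed chamber of $P$.

The Iwasawa decomposition shows that $\sigma^{K_M} \neq 0$, and $\sigma \chi$ is a quotient of $r_P \pi$. Hence, for each $a$ as in Section \ref{hecke}, the scalar $\sigma(a) \chi(a)$ is an eigenvalue of $T \in A$ on $\pi^K$. Thus $|\chi(a)| \leq 1$, and $\nu$ is nonnegative on the closed chamber of $P$. Evaluating at $-\nu$ gives $\nu = 0$.

This proves one direction of the last assertion. For the other, induction and passage to subquotients preserve admissible lattices.
\qed

\section{Blocks}

\subsection{Lifting idempotents}

\begin{prop}
\label{lift}
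Every central idempotent $\bar e$ of $\Rep(G, \Fl)$ lifts uniquely to a central idempotent of $\Rep(\tilde G, \Zl)$.
\end{prop}
\proof
Two commuting idempotents which agree modulo the ideal $I$ of Proposition \ref{split} are equal. Indeed, their difference $y$ satisfies $y^3 = y$, and a power of $I$ lies in $\lambda A$. This proves uniqueness. It also shows that lifts at different levels are compatible, so we may fix $K$ as in Section \ref{cuspsupp}.

Enlarge $E$ so that $\bar e e_K$, and representatives of the Bernstein components of level $K$, are defined over $k$ and $E$ respectively. Let $\hat A$ be the $\lambda$-adic completion of $A$. By Proposition \ref{split} and Hensel's lemma, $\bar e e_K$ lifts to an idempotent $\hat e \in \hat A$. It is central: since $I$ is generated by central elements, $\hat e \hat A (1 - \hat e)$ and $(1-\hat e) \hat A \hat e$ are equal to their products with $I$, hence zero. We must show that $\hat e \in A$.

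Fix $(P, \sigma)$ for each Bernstein component, and a lattice $\sigma_\OO$ in $\sigma$. Let $M^1$ be the common kernel of the unramified characters of $M$, and let $\hat C$ be the completion of $\OO[M/M^1]$; it is a domain. The algebra $\hat A$ acts on the finite $\hat C$-module $i_P(\sigma_\OO \otimes \hat C)^K$, which is torsion-free. Over the fraction field this module is absolutely simple, by Theorem \ref{bern}. So $\hat e$ acts on it by $0$ or by $1$. Let $e' \in A[1/\ell]$ be the sum of the Bernstein idempotents for which it acts by $1$.

We claim that $\hat e = e'$ in the Banach algebra $\mathcal A = \hat A[1/\ell]$. Otherwise one of the idempotents $\hat e(1-e')$ and $e'(1 - \hat e)$ is nonzero; call it $y$. Some primitive ideal $\mathfrak p$ does not contain $y$, and $\mathfrak p$ is closed. By Theorem \ref{bern}, $A$ satisfies a multilinear polynomial identity, and so does $\mathcal A$. By Kaplansky's theorem, $\mathcal A / \mathfrak p$ is central simple, of finite dimension over a field $Z$. The Banach algebra $Z$ has a bounded absolute value, by Theorem 1.2.1 of \cite{Brk}. Let $\Omega$ be a complete algebraically closed extension of this valued field. We obtain a surjection after extension of scalars,
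$$\rho \colon \mathcal A \rightarrow (\mathcal A / \mathfrak p) \otimes_Z \Omega \cong \mathrm{Mat}_s(\Omega), \qquad \rho(y) \neq 0.$$
It is bounded, since $\mathcal A / \mathfrak p \cong Z^{s^2}$ topologically by the open mapping theorem.

By density, $\rho$ is irreducible on $A$, so it has the form $\pi^K$. By boundedness, Theorem \ref{integral} applies. Thus $\rho$ is a subquotient of $i_P(\sigma \chi)^K$ with $|\chi| = 1$. This is a continuous specialization of one of the modules above. Hence $\rho(\hat e) = \rho(e')$, contradicting $\rho(y) \neq 0$. So $\hat e = e'$ has compact support, and lies in $A$.
\qed

\subsection{Supports}

\begin{lem}
\label{divide}
Let a finite cyclic group $C$ act on a totally disconnected locally compact space, preserving a $\ZZ[1/p]$-valued measure. Suppose that all stabilizers lie in a subgroup $C'$. Then the integral of an invariant, locally constant, compactly supported function, with values in a $\ZZ[1/p]$-algebra, is divisible by $[C:C']$.
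\end{lem}
\proof
Each orbit has an invariant compact open neighborhood with a locally constant equivariant map to $C/C'$. Cover the support by finitely many of these, and make them disjoint. The fibers of the resulting map contribute equal amounts.
\qed

\begin{prop}
\label{support}
Every central idempotent $e$ of $\Rep(\tilde G, \Zl)$ is supported on compact elements, and in fact on $\tilde G_\reg$.
\end{prop}
\proof
For $s \in \tilde G$ of finite order and $N \geq 1$, let $Y(s,N)$ be the space of tuples with $g_1 \cdots g_N = s^{-1}$. Give it the Haar measure in the first $N-1$ coordinates. Since $\tilde G$ is unimodular, this measure is preserved by
$$\varrho(g_1, \ldots, g_N) = (g_2, \ldots, g_N, s g_1 s^{-1}).$$
If $h \in \HH(\tilde G, K)$ commutes with $s$, then $h^N(s^{-1})$ is the integral over $Y(s,N)$ of the $\varrho$-invariant function $\prod h(g_i)$. We also recall that the elements of $\tilde G$ of finite order prime to $p$ have bounded order.

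First consider a noncompact element. By Proposition \ref{deligne} and the invariance of $e$, it suffices to prove that $\tau(h) = 0$, where $h = e \cdot e_K m e_K$ and $m$ is noncompact and positive for $K$. There are finitely many central idempotents at level $K$, so their values are algebraic numbers. Let $N$ be a large prime, so that $h$ is integral at $N$. The group $\langle \varrho \rangle$ acts freely on $Y(1,N) \setminus K^N$. Lemma \ref{divide} gives
$$\tau(h^N) \equiv \tau(h)^N \pmod N.$$
But $h^N = e \cdot e_K m^N e_K$, and $\tau(h^N) = 0$ for large $N$ because $e \cdot e_K$ has compact support. Thus $\tau(h)$ is divisible by infinitely many primes, and is zero.

Next let $m$ be compact, and not in $\tilde G_\reg$. Write $m = su$ in the procyclic group generated by $m$, where $s \neq 1$ has $\ell$-power order and $u \in \tilde G_\reg$. Let $K = G_{x,r}$, with $x$ fixed by $m$. For $N = \ell^i$, choose an $N$-th root $u'$ of $u$ in the same procyclic group, and put $h = e \cdot e_K u'$. Then $h$ is integral, commutes with $s$, and satisfies
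$$h^N(s^{-1}) = (e \cdot e_K)(m^{-1}).$$
The map $\varrho$ generates an action of a cyclic $\ell$-group, since $\varrho^N$ is conjugation by $s$. Suppose that $\varrho^b$ fixes a tuple, with $b$ dividing $N$. Then $s^{-1} = (g_1 \cdots g_b)^{N/b}$, so $g_1 \cdots g_b$ has $\ell$-power order at least $N/b$. Hence $N/b \leq \ell^c$, with $c$ depending only on $\tilde G$. By Lemma \ref{divide}, $(e \cdot e_K)(m^{-1})$ is divisible by $\ell^{i-c}$ for all $i$, so it is zero. The same holds for all smaller cosets in $m^{-1}K$. Thus $e$ vanishes near $m^{-1}$.
\qed

Proposition \ref{split} lets us transport a distribution $e$ on $G_\reg$ to a distribution $\tilde e$ on $\tilde G_\reg$. We can now state the main result.

\begin{thm}
\label{blocks}
Let $R$ be a subring of $\Zl$ containing $1/p$ and the values of $\epsilon$; for example, $R = \Zl$ or $R = \overline{\ZZ}[1/p]$. The central idempotents of $\Rep(G,R)$ are supported on $G_\reg$. The map $e \mapsto \tilde e$ is an isomorphism from their Boolean algebra onto that of $\Rep(\tilde G, R)$, and onto that of the category of $\epsilon$-genuine representations over $R$. In particular, the blocks of $G$ correspond bijectively to the $\epsilon$-genuine blocks of $\tilde G$.
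\end{thm}
\proof
First let $R = \Zl$. By Proposition \ref{lift}, applied to $G$ and to $\tilde G$, both sets of idempotents are identified by reduction with the central idempotents of $\Rep(G, \Fl)$. These identifications respect the Boolean operations. By uniqueness, the bijection from $\tilde G$ to $G$ is pushforward of distributions. By Proposition \ref{support}, its inverse is $e \mapsto \tilde e$.

The $\epsilon$-genuine Hecke algebras also reduce to those of $G$, since $\epsilon \equiv 1$ modulo $\lambda$. A central idempotent of the genuine category has the same reduction as exactly one $\tilde e$, and so equals the action of this $\tilde e$.

Finally, $e$, $\tilde e$ and the genuine idempotent take the same values on corresponding compact open subsets of $G_\reg$ and $\tilde G_\reg$, and they vanish elsewhere. So if one of them is defined over $R$, all are.
\qed

\begin{cor}
Suppose that $G$ is quasi-split and tamely ramified. Then all $\epsilon$-genuine depth zero irreps of $\tilde G$ lie in a single block over $\overline{\ZZ}[1/p]$.
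\end{cor}
\proof
Dat and Lanard \cite{DL} prove that the depth zero idempotent $e$ of $G$ is primitive over $\overline{\ZZ}[1/p]$. Hence $\tilde e$ is primitive. For each pro-unipotent radical $K = G_x^+$, the commuting idempotents $\tilde e \cdot e_K$ and $e_K$ have the same reduction, so they are equal.
\qed

\section{Langlands Parameters}

In this section, $\tilde G$ is the $n$-fold cover attached to a Brylinski-Deligne extension \cite{BrD}, where $n$ is a power of $\ell$ dividing $q-1$. Let $W_F$ be the Weil group. Let $I^\ell$ be the kernel of the map from inertia onto $\ZZ_\ell(1)$; it contains wild inertia. Parameters are taken up to conjugacy.

\subsection{The dual group}

The extension has a quadratic form $Q$ on the cocharacter lattice $Y$, with bilinear form $B_Q$. Put
$$Y_{Q,n} = \{ y \in Y : B_Q(y,Y) \subset n\ZZ \}, \qquad n_\alpha = n / \gcd(n, Q(\alpha^\vee)).$$
The dual group $\tilde G^\vee$ of \cite{Wei} has character lattice $Y_{Q,n}$, roots $n_\alpha \alpha^\vee$ and coroots $\alpha/n_\alpha$. It carries a pinned Galois action. Our parameters take values in ${}^L \tilde G = \tilde G^\vee \rtimes W_F$. We ignore the two central twists in Weissman's L-group; they have $\ell$-power order here, whereas we work in characteristic $\ell$ or on $I^\ell$.

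\begin{prop}
\label{isogeny}
The inclusion $Y_{Q,n} \subset Y$ induces a Galois-equivariant isogeny $\psi \colon G^\vee \rightarrow \tilde G^\vee$ over $\Fl$. It is bijective on $\Fl$-points, and compatible with parabolic and Levi subgroups.
\end{prop}
\proof
Each $n_\alpha$ is a power of $\ell$. So the inclusion is an $\ell$-morphism of root data, and the isogeny theorem (Theorem 9.6.5 of \cite{Spr}) provides $\psi$. There is a unique such isogeny respecting the pinnings, which gives equivariance. The points of the kernel form the group $\mathrm{Hom}(Y/Y_{Q,n}, \Fl^\times)$. This is trivial since $nY \subset Y_{Q,n}$.
\qed

\subsection{Parameters of genuine representations}

We use the following results of Fargues-Scholze (Chapters VIII and IX of \cite{FS}), together with \cite{DHKM2}:
\begin{itemize}
\item
A commutative algebra of excursion operators maps to the center of $\Rep(G, \Fl)$. Its characters correspond to semisimple parameters, so each irrep has a parameter $W_F \rightarrow {}^L G(\Fl)$. This is compatible with parabolic induction, and with class field theory for tori.
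\item
$\Rep(G,\Fl)$ is a product of subcategories, according to the restriction of the parameter to $I^\ell$.
\item
Since $I^\ell$ has pro-order prime to $\ell$, reduction identifies parameters of $I^\ell$ with finite image over $\Ql$ and over $\Fl$. This holds for any pinned dual group.
\end{itemize}
By the last fact and Proposition \ref{isogeny}, $\psi$ induces a bijection between such parameters of $I^\ell$ in ${}^L G(\Ql)$ and in ${}^L \tilde G(\Ql)$.

\begin{prop}
\label{single}
Let $\pi$ be an integral $\epsilon$-genuine irrep of $\tilde G$. Then all irreducible subquotients of its reduction, viewed as representations of $G$ over $\Fl$, have the same Fargues-Scholze parameter.
\end{prop}
\proof
Given two subquotients, choose $K$ such that both have nonzero $K$-fixed vectors. Let $\mathfrak O$ be the image of $A$ in $\mathrm{End}(\pi^K)$. It is an $\OO$-order in a matrix algebra. By Proposition \ref{split}, $\mathfrak O / \lambda \mathfrak O$ is a quotient of $\HH(G,K;k)$. After enlarging $E$, an excursion operator separating the two subquotients would produce a nontrivial central idempotent of $\mathfrak O / \lambda \mathfrak O$. This would lift to a nontrivial central idempotent of $\mathfrak O$, which is impossible.
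\qed

\begin{thm}
\label{params}
The genuine representations of $\tilde G$ have parameters in the following sense.
\begin{enumerate}
\item
Each integral $\epsilon$-genuine irrep $\pi$ has a semisimple parameter
$$\bar \varphi_\pi \colon W_F \rightarrow {}^L \tilde G(\Fl),$$
characterized as the image under $\psi$ of the parameter of any constituent of its reduction. If $\pi$ is a subquotient of $i_P \sigma$, with $\sigma$ irreducible, then $\sigma$ is integral and $\bar \varphi_\pi$ is the parameter induced by $\bar \varphi_\sigma$.
\item
The category of $\epsilon$-genuine representations over $\Zl$ is a product of subcategories, indexed by the parameters
$$\phi \colon I^\ell \rightarrow {}^L \tilde G(\Ql)$$
with finite image. In particular, every $\epsilon$-genuine irrep $\pi$ over $\Ql$ has such a parameter $\phi_\pi$. It is compatible with parabolic induction, and lifts the restriction of $\bar \varphi_\pi$ when $\pi$ is integral.
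\item
A parameter $\phi$ occurs for $\tilde G$ if and only if $\psi^{-1}(\phi)$ occurs for $G$. The projector onto the corresponding genuine subcategory is the canonical lift of the projector for $G$.
\end{enumerate}
\end{thm}
\proof
Proposition \ref{single} defines $\bar \varphi_\pi$. The irreps $\pi$ and $\sigma$ have the same cuspidal support, so $\sigma$ is integral by Theorem \ref{integral}. Each constituent of the reduction of $\pi$ occurs in $i_P \bar \sigma$, for some constituent $\bar \sigma$ of the reduction of $\sigma$. The compatibility for $G$ now gives (1).

Lift the idempotents of the decomposition of $\Rep(G, \Fl)$ by Proposition \ref{lift}. At each level only finitely many are nonzero, and their lifts sum to one by uniqueness. This gives the decomposition in (2), and Theorem \ref{blocks} gives (3). The parameter $\phi_\pi$ is constant on each Bernstein component, and each component contains the integral irreps with a given integral cuspidal support. So its compatibility with parabolic induction follows from (1).
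\qed

When $G$ is a torus, the constituents of the reduction of $\pi$ all equal one character $\bar \chi$. Then $\bar \varphi_\pi$ is the class field theory parameter of the pullback of $\bar \chi$ to the torus with cocharacter lattice $Y_{Q,n}$, as the construction in \cite{Wei} leads one to expect.

\section{Double Covers}

Take $\ell = n = 2$. Then Theorems \ref{blocks} and \ref{params} apply to every Brylinski-Deligne double cover in odd residue characteristic. For the double cover of $E_8$ with $Q(\alpha^\vee) = 1$, one has $Y_{Q,2} = 2Y$ and $\psi$ is the Frobenius isogeny. Every genuine irrep acquires a wild inertial parameter in $E_8(\Ql)$, even for $p = 3$ and $p=5$.

For $G = Sp_{2r}$, the cover is the metaplectic group, and $\psi$ is the special isogeny $SO_{2r+1} \rightarrow Sp_{2r}$ in characteristic two. The depth zero bijection of \cite{HW} matches
$$c\text{-}\mathrm{Ind}_{\tilde G_x}^{\tilde G}(\mathrm{sgn} \boxtimes \sigma) \qquad \text{with} \qquad c\text{-}\mathrm{Ind}_{G_x}^{G} \sigma.$$
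These two representations have the same reduction modulo $2$, so they lie in blocks which correspond under Theorem \ref{blocks}. At the level of blocks, our theorem therefore extends that bijection to all depths, and to all reductive groups.

\begin{thebibliography}{99}

\bibitem{Brk} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem{BD} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem{Ber} J. Bernstein, \emph{Representations of $p$-adic groups}, lectures at Harvard University, 1992.

\bibitem{BK} R. Bezrukavnikov and D. Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, Represent. Theory 19 (2015).

\bibitem{BrD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES 94 (2001).

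\bibitem{Cas} W. Casselman, \emph{Characters and Jacquet modules}, Math. Ann. 230 (1977).

\bibitem{Dat2} J.-F. Dat, \emph{Quelques propri\'et\'es des idempotents centraux des groupes $p$-adiques}, J. Reine Angew. Math. 554 (2003).

\bibitem{Dat1} J.-F. Dat, \emph{$\nu$-tempered representations of $p$-adic groups, I: $\ell$-adic case}, Duke Math. J. 126 (2005).

\bibitem{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. 37 (2024); arXiv:2203.04929.

\bibitem{DHKM2} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Moduli of Langlands parameters}, J. Eur. Math. Soc. 27 (2025).

\bibitem{DL} J.-F. Dat and T. Lanard, \emph{Depth zero representations over $\overline{\ZZ}[1/p]$}.

\bibitem{Del} P. Deligne, \emph{Le support du caract\`ere d'une repr\'esentation supercuspidale}, C. R. Acad. Sci. Paris 283 (1976).

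\bibitem{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem{FK} Y. Flicker and D. Kazhdan, \emph{Metaplectic correspondence}, Publ. Math. IH\'ES 64 (1986).

\bibitem{FP} D. Fr\u{a}\c{t}il\u{a} and D. Prasad, \emph{Homological duality for covering groups of reductive $p$-adic groups}, Pure Appl. Math. Q. 18 (2022).

\bibitem{GS} W. T. Gan and G. Savin, \emph{Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence}, Compos. Math. 148 (2012).

\bibitem{HW} T. K. Howard and M. H. Weissman, \emph{Depth zero representations of nonlinear covers of $p$-adic groups}, Int. Math. Res. Not. (2009).

\bibitem{KS} E. Kaplan and D. Szpruch, \emph{A note on the representation theory of central extensions of reductive $p$-adic groups}, Comm. Algebra 51 (2023).

\bibitem{LZ} N. H. Le and Y. Zhao, \emph{Depth-0 supercuspidal L-packets of tame covers}, arXiv:2611.17399.

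\bibitem{MT} G. Moss and J. Trias, \emph{The universal Harish-Chandra $j$-function}, arXiv:2509.20169.

\bibitem{Opd} E. Opdam, \emph{A generating function for the trace of the Iwahori-Hecke algebra}, in Studies in memory of Issai Schur, Birkh\"auser, 2003.

\bibitem{Spr} T. A. Springer, \emph{Linear algebraic groups}, second edition, Birkh\"auser, 1998.

\bibitem{Wei} M. H. Weissman, \emph{L-groups and parameters for covering groups}, Ast\'erisque 398 (2018).

\bibitem{Zal} A. E. Zalesskii, \emph{On a problem of Kaplansky}, Soviet Math. Dokl. 13 (1972).

\end{thebibliography}
\end{document}
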